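# The Poisson Dixmier–Moeglin equivalence: an optimal counterexample and the case of Poisson–Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit Poisson bracket of degree two on the polynomial ring in four variables for which the Poisson Dixmier–Moeglin equivalence fails. Both numbers are optimal. The bracket has no nonconstant rational Casimir, yet its proper Poisson subvarieties are dense in the Euclidean topology. We determine exactly for which dimensions and degrees the equivalence holds for all polynomial brackets, and for all homogeneous ones. We also prove the equivalence for all finitely generated Poisson–Hopf algebras, answering a question of Launois and León Sánchez.

## 1. Introduction

All fields have characteristic zero. Let $A$ be a finitely generated Poisson algebra over a field $k$. A Poisson prime ideal $\mathfrak P$ of $A$ is called:

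- *rational* if the Poisson centre (the field of Casimirs) of $\operatorname{Frac}(A/\mathfrak P)$ is algebraic over $k$;
- *primitive* if it is the largest Poisson ideal inside some maximal ideal;
- *locally closed* if it is not the intersection of the Poisson primes strictly containing it.

The *Poisson Dixmier–Moeglin equivalence* (PDME) holds for $A$ if the three notions coincide. Brown and Gordon [BG] asked whether it always holds over $\mathbb C$.

### Previous results

Bell, Launois, León Sánchez and Moosa [BLLM] proved that rational and primitive agree over $\mathbb C$, and that the PDME holds in dimension at most three. Using Manin kernels and model theory, they constructed counterexamples in every dimension at least four. Moosa [Mo] describes a further, higher-dimensional source of counterexamples, the $j$-function.

These constructions can be converted into polynomial examples by lifting derivations or clearing denominators. That does not show where failure begins in terms of dimension and degree. Moreover, the Zariski dense family in [BLLM] comes from torsion points. These lie fibrewise in a maximal compact subgroup, which is nowhere dense in the Euclidean topology.

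On the positive side, the PDME is known in the presence of suitable group actions [Go, LWW]. Launois and León Sánchez [LL] proved it for *cocommutative* affine Poisson–Hopf algebras, and hence for linear brackets. They asked whether cocommutativity can be dropped. The analogue for Hopf algebras with a single derivation is in [BLM].

### New results

Let $\delta$ be the derivation of $\mathbb Z[x,y,z]$ given by
$$
\begin{aligned}
\delta x&=x(5-x-3y)+y(4+z),\\
\delta y&=y(10+4x-6y-z),\\
\delta z&=z(5-5x+3y+z).
\end{aligned}\tag{1}
$$
A bracket on $k[x_1,\dots,x_n]$ has *degree at most $m$*, or is *homogeneous of degree $m$*, if all the $\{x_i,x_j\}$ have that property.

**Theorem A.** *For every $n\ge4$ there is a Poisson bracket of degree at most two on $\mathbb Z[x_1,\dots,x_n]$ with the following properties.*

1. *Over every field $k$, the zero ideal is rational but not locally closed.*
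2. *Over $\mathbb C$, the zero ideal is primitive, and the union of the Poisson subvarieties of codimension two is dense in $\mathbb C^n$ in the Euclidean topology.*

*For $n=4$ the variables are $x,y,z,t$, the first three Poisson commute, and*
$$\{t,x\}=\delta x,\qquad \{t,y\}=\delta y,\qquad \{t,z\}=\delta z.$$

This strengthens the main negative result of [BLLM] (Corollary 5.3 and Theorem 8.1 there). Part 2 implies that the generic symplectic core, the set of points on no proper Poisson subvariety, has empty Euclidean interior. The proof uses no model theory.

**Theorem B.** *Fix a field $k$ and integers $n\geq1$, $m\geq0$.*

1. *All Poisson brackets of degree at most $m$ on $k[x_1,\dots,x_n]$ satisfy the PDME if and only if $n\le3$ or $m\le1$.*
2. *All homogeneous Poisson brackets of degree $m$ on $k[x_1,\dots,x_n]$ satisfy the PDME if and only if $n\le3$, or $m\le1$, or $(n,m)=(4,2)$.*

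The positive cases $n\le3$ and $m\le1$ come from [BLLM] and [LL].

**Theorem C.** *Every finitely generated Poisson–Hopf algebra over a field of characteristic zero satisfies the PDME.*

**Corollary D.** *The classical Dixmier–Moeglin equivalence fails for the Ore extension $\mathbb C[x,y,z][t;\delta]$. It also fails for a noetherian Koszul Artin–Schelter regular algebra of global dimension five.*

Question 8.4 of [BLLM] asks whether rational implies primitive over countable fields. Theorem C answers it for Poisson–Hopf algebras. We do not settle it in general.

### Facts used

A *Poisson subvariety* is a Zariski closed set whose ideal is Poisson.

- **(F1)** Locally closed implies primitive, and primitive implies rational [Oh]. So the PDME says that rational implies locally closed. It passes to quotients and to localisations at one element.
- **(F2)** The radical and the minimal primes of a Poisson ideal are Poisson [BLLM, Lemma 2.2].
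- **(F3)** Over $\mathbb C$, rational implies primitive [BLLM, Theorem 3.2].
- **(F4)** Over $\mathbb C$, the PDME holds in dimension at most three. In any dimension, if $(0)$ is rational then there are finitely many Poisson primes of height one [BLLM, Theorems 7.1 and 7.3].
- **(F5)** If a connected complex algebraic group acts on an irreducible variety with no nonconstant invariant rational function, then it has a dense open orbit [Ro].

## 2. The vector field

**Theorem 2.1.** *Regard $\delta$ as a vector field on $\mathbb C^3$.*

1. *The union of the irreducible $\delta$-invariant algebraic curves defined over $\overline{\mathbb Q}$ is Euclidean dense.*
2. *If $F\in\mathbb C(x,y,z)$ and $\delta F=0$, then $F\in\mathbb C$.*

We will see that $\delta$ deforms a Picard curve [Pi] while preserving the periods of a differential up to scale. That lattice periods give algebraic leaves is a familiar principle for isoperiodic foliations [Mc, CDF]. Part 2 uses Ziglin's method of variational equations [Zi].

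### 2.1. A model on quartic polynomials

Identify $(a,b,c,d)\in\mathbb C^4$ with $P=w^4+aw^3+bw^2+cw+d$. Let $\mathbb C^*$ act on $a,b,c,d$ with weights $1,2,3,4$. Put
$$D=5c\,\partial_a+(12d+3ac)\,\partial_b+(9ad+bc)\,\partial_c+(6bd-c^2)\,\partial_d .$$
Comparing coefficients, with $P'=\partial P/\partial w$, gives
$$w\,DP=(3d+2cw)P'-3cP. \tag{2}$$

Define functions of weight zero by
$$x=\frac{ab}{c},\qquad y=\frac{3a^2d}{c^2},\qquad z=\frac{ac}{d}.$$
Then $b=3a^2x/(yz)$, $c=3a^3/(yz)$ and $d=3a^4/(yz^2)$. Hence $q=(x,y,z)$ is a trivial $\mathbb C^*$-bundle $\{acd\ne0\}\to\{yz\ne0\}$.

The derivation $\partial=(a/c)D$ satisfies
$$\frac{\partial(a)}{a}=5,\qquad \frac{\partial(c)}{c}=x+3y,\qquad \frac{\partial(d)}{d}=6x-z,\qquad \frac ac\,\partial(b)=y(4+z).$$
These formulas show that $\partial$ restricts to $\delta$ on $\mathbb C(x,y,z)$.

### 2.2. Periods

Let $\mathcal U\subset\mathbb C^4$ be the set where $acd\neq0$ and $P$ has distinct roots. Put $\rho=e^{2\pi i/3}$.

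For $P\in\mathcal U$, let $C_P$ be the smooth projective model of $v^3=P(w)$. It has genus three and a single point $\infty$ at infinity, where $w$ and $v$ have poles of orders 3 and 4. Over each root of $P$, the function $v$ is a local parameter. Thus
$$\omega=\frac{w\,\mathrm dw}{v^2}$$
is holomorphic. The automorphism $\sigma(w,v)=(w,\rho v)$ satisfies $\sigma^*\omega=\rho\,\omega$.

Since $C_P/\langle\sigma\rangle=\mathbb P^1$, we have $1+\sigma+\sigma^2=0$ on $H_1(C_P,\mathbb Z)$. So this group is free of rank three over the principal ideal domain $\mathbb Z[\rho]$. On a small ball $B\subset\mathcal U$, choose a locally constant basis $\gamma_1,\gamma_2,\gamma_3$ and define the holomorphic map
$$\Pi:B\to\mathbb C^3\setminus\{0\},\qquad \Pi(P)=\Big(\int_{\gamma_i}\omega\Big)_{i=1,2,3}.$$
Rescaling $w$ gives $\Pi(\lambda\cdot P)=\lambda^{-2/3}\Pi(P)$ for $\lambda$ near 1.

**Lemma 2.2.** *The map $\Pi$ is a submersion, and $D\Pi=0$.*

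*Proof.* A tangent vector at $P$ is a polynomial $\dot P$ of degree at most three. Represent the $\gamma_i$ by cycles avoiding the ramification points. The derivative of $\Pi$ along $\dot P$ then consists of the integrals over the $\gamma_i$ of
$$\eta=-\tfrac23\,w\dot P\,\frac{\mathrm dw}{v^5}.$$
For $Q\in\mathbb C[w]$ we have
$$\mathrm d(Q/v^2)=\big(Q'P-\tfrac23QP'\big)\frac{\mathrm dw}{v^5}.\tag{3}$$
If $\dot P=DP$, then (2) and (3) give $\eta=\mathrm d\big((3d+2cw)/v^2\big)$. Hence $D\Pi=0$.

Now let $\dot P$ be any vector in $\ker\mathrm d\Pi$. The form $\eta$ vanishes to order at least 4 at $\infty$. Its poles have order at most 3 and lie over the roots of $P$. These points are fixed by $\sigma$, and $\sigma^*\eta=\rho\eta$, so all residues vanish. The integrals of $\eta$ over the $\gamma_i$ and the $\sigma\gamma_i$ also vanish. Therefore $\eta=\mathrm df$ for a rational function $f$ with $f(\infty)=0$.

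We have $\sigma^*f=\rho f$. The poles of $f$ have order at most 2, and $f$ vanishes to order at least 5 at $\infty$. So $Q=fv^2$ is $\sigma$-invariant, is regular away from $\infty$, and has a pole of order at most 3 there. Thus $Q$ is a polynomial in $w$ of degree at most one.

By (3),
$$-\tfrac23w\dot P=Q'P-\tfrac23QP'.$$
Setting $w=0$ gives the nontrivial linear condition $3d\,Q'(0)=2c\,Q(0)$. Hence $\dim\ker\mathrm d\Pi\le1$, and $\mathrm d\Pi$ has rank three. ∎

Call $P$ *special* if the periods of $\omega$ form a lattice in $\mathbb C$. The periods form the $\mathbb Z[\rho]$-module generated by the coordinates of $\Pi(P)$. So
$$P\text{ is special}\iff[\Pi(P)]\in\mathbb P^2(\mathbb Q(\rho)).\tag{4}$$

**Lemma 2.3.** *A polynomial $P\in\mathcal U$ is special if and only if there are a nonconstant $R\in\mathbb C(w)$ and $\kappa\in\mathbb C^*$ with*
$$P^2\,(R')^3=\kappa\,w^3(R^2-1)^2.\tag{5}$$

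*Proof.* Let $\mathcal E$ be the elliptic curve $s^3=r^2-1$, with origin at infinity and holomorphic form $\alpha=\mathrm dr/s^2$. The automorphism $\tau(r,s)=(r,\rho s)$ multiplies $\alpha$ by $\rho$. So the period lattice of $\alpha$ is free of rank one over $\mathbb Z[\rho]$.

If $P$ is special, the same is true of the period lattice of $\omega$. Choose $\lambda\neq0$ so that $\lambda\omega$ and $\alpha$ have the same periods. Integration from $\infty$ defines a nonconstant morphism $f:C_P\to\mathcal E$ with $f^*\alpha=\lambda\omega$ and $f\sigma=\tau f$. Then $R=r\circ f$ is $\sigma$-invariant, so it lies in $\mathbb C(w)$. Cubing $f^*\alpha=\lambda\omega$ gives (5) with $\kappa=\lambda^3$.

Conversely, assume (5). Choose $\lambda$ with $\lambda^3=\kappa$, and put
$$S=\frac{\lambda w(R^2-1)}{v^2R'}.$$
Then $S^3=R^2-1$ and $\mathrm dR/S^2=\lambda\omega$. So $(R,S)$ defines a morphism $C_P\to\mathcal E$ pulling $\alpha$ back to $\lambda\omega$. The periods of $\lambda\omega$ form a nonzero $\mathbb Z[\rho]$-submodule of a lattice, and hence a lattice. ∎

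### 2.3. Proof of Theorem 2.1(1)

The set $\Sigma$ of special polynomials is $\mathbb C^*$-stable. Let $U=q(\mathcal U)$, a dense Zariski open subset of $\mathbb C^3$, and let $T=q(\Sigma)$. Bounding the degree of $R$ in (5) and applying Chevalley's theorem, we write $T=\bigcup_{N\geq1} T_N$, with each $T_N$ constructible and defined over $\mathbb Q$.

By Lemma 2.2 and homogeneity, locally $[\Pi]=\psi\circ q$. Here $\psi$ is a submersion from a small ball in $U$ to $\mathbb P^2$, and $\delta$ is tangent to its fibres. By (4), in this ball $T$ equals $\psi^{-1}\big(\mathbb P^2(\mathbb Q(\rho))\big)$. Since $\mathbb Q(\rho)$ is dense in $\mathbb C$, the set $T$ meets every nonempty Euclidean open subset of $U$ in uncountably many points.

A connected complex submanifold of the ball that is contained in $T$ has connected countable image under $\psi$. It therefore lies in one fibre. It follows that $\dim T_N\le1$. It also follows that each one-dimensional component of $\overline{T_N}$ agrees, near a general point, with a fibre of $\psi$.

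These components are thus $\delta$-invariant, and they are defined over $\overline{\mathbb Q}$. Together they contain all but countably many points of $T$, so their union is Euclidean dense. ∎

### 2.4. Proof of Theorem 2.1(2)

Suppose $F$ is nonconstant and $\delta F=0$. Regard $F$ as an element of weight zero of $\mathbb C(a,b,c,d)$, so that $DF=0$.

**Step 1: linearisation along $a=c=0$.** Write $D=D_0+D_2$, where
$$D_0=5c\,\partial_a+(9ad+bc)\,\partial_c+12d\,\partial_b+6bd\,\partial_d,\qquad D_2=3ac\,\partial_b-c^2\partial_d.$$
The derivation $D_i$ raises the degree in $(a,c)$ by $i$. Take the Laurent expansion
$$F(\varepsilon a,b,\varepsilon c,d)=\sum_j\varepsilon^jF_j.$$
Each $F_j$ is a rational function of weight zero, homogeneous of degree $j$ in $(a,c)$. Since $F$ is nonconstant, there is a least $j$ for which $F_j$ is nonconstant. From $D_0F_j+D_2F_{j-2}=0$ we get $D_0F_j=0$.

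We have $D_0(b^2-4d)=0$, and the $\mathbb C^*$-translates of the hypersurface $b^2-4d=1$ are dense. So $F_j$ restricts to a nonconstant rational function $g(a,c,b)$ on this hypersurface, still killed by $D_0$. Substituting $d=(b^2-1)/4$ shows that $g$ is a first integral of the linear system
$$\frac{\mathrm da}{\mathrm db}=\frac{5c}{3(b^2-1)},\qquad \frac{\mathrm dc}{\mathrm db}=\frac34a+\frac{bc}{3(b^2-1)}.\tag{6}$$

**Step 2: the monodromy of (6).** Eliminating $c$ gives the Fuchsian equation
$$(b^2-1)a''+\tfrac53\,b\,a'-\tfrac54\,a=0.$$
Its exponents at $b=\pm1$ are $0$ and $1/6$. A solution asymptotic to $b^s$ at infinity has $s^2+\frac23s-\frac54=0$, so $s=5/6$ or $s=-3/2$.

The monodromy group is generated by two matrices $M_\pm$, each with eigenvalues $1$ and $e^{\pi i/3}$. A common eigenvector would give a solution
$$(b-1)^{e_1}(b+1)^{e_2}p(b),\qquad e_1,e_2\in\{0,1/6\},$$
with $p$ a nonzero polynomial. Then $e_1+e_2+\deg p\in\{5/6,-3/2\}$, which is impossible.

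Let $H\subseteq GL_2(\mathbb C)$ be the Zariski closure of the monodromy group. A proper algebraic subgroup of $PGL_2(\mathbb C)$ fixes a point of $\mathbb P^1$, preserves a pair of points, or is one of $A_4,S_4,A_5$. We have excluded the first case for the image of $H$. The $M_\pm$ have order six in $PGL_2$, which excludes the third. An element exchanging two points has order two, so in the second case $M_\pm$ would fix both points, which is again impossible.

Hence $H$ maps onto $PGL_2(\mathbb C)$. Taking commutators gives $H\supseteq SL_2(\mathbb C)$.

**Step 3: conclusion.** Choose a general $b_0$, and let $Y(b)$ be the fundamental matrix of (6) with $Y(b_0)=I$. As meromorphic functions of $\xi\in\mathbb C^2$ and $b$,
$$g(Y(b)\xi,b)=g(\xi,b_0).$$
By analytic continuation, the rational function $g(\,\cdot\,,b_0)$ is invariant under monodromy, and hence under $SL_2(\mathbb C)$. It is therefore constant. The displayed identity now makes $g$ constant, a contradiction. ∎

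## 3. Proof of Theorem A

The wedge of two commuting vector fields is a Poisson bivector [BLLM, Lemma 5.1].

**The brackets and their Casimirs over $\mathbb C$.** For $n=4$, take $\partial_t\wedge\delta$. A rational Casimir is killed by both $\partial_t$ and $\delta$, so it is constant by Theorem 2.1(2).

For $n=5$, adjoin a variable $u$ with
$$\delta u=10+4x-6y-z=\delta y/y,$$
and again take $\partial_t\wedge\delta$. Put $K=\mathbb C(x,y,z)$. We must show that $\delta$ kills no element of $K(u)\setminus K$.

Suppose it kills such an element $f_1/f_2$, with $f_1,f_2\in K[u]$ coprime and $f_2$ monic. Then $f_2$ divides $\delta f_2$, which has lower degree. So $\delta f_2=\delta f_1=0$. Thus $\delta$ kills some polynomial $c_ru^r+c_{r-1}u^{r-1}+\cdots$ with $r\ge1$ and $c_r\ne0$. Its two top coefficients give
$$\delta g=\delta y/y,\qquad\text{where } g=-c_{r-1}/(rc_r)\in K.$$
By Theorem 2.1(1), there is an invariant curve on which $g$ is generically defined and $y\,\delta y\not\equiv0$. On its smooth projective model, $y$ is nonconstant and $\mathrm dg=\mathrm dy/y$. This is impossible, because $\mathrm dy/y$ has a nonzero residue.

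For $n\ge6$, tensor one of these two algebras with copies of $\mathbb Z[\xi,\zeta]$, where $\{\xi,\zeta\}=1$. A Casimir is independent of the new variables, so it is again constant.

**Part 2.** The zero ideal is primitive by (F3). For each invariant curve $\Gamma\subset\mathbb C^3$, the subvariety $\Gamma\times\mathbb C^{n-3}$ is Poisson. Their union is Euclidean dense by Theorem 2.1(1).

**Part 1.** A rational Casimir over $k$ is defined over a finitely generated subfield, which embeds in $\mathbb C$. So it is constant, and $(0)$ is rational.

For each curve $\Gamma$ of Theorem 2.1(1), let $\mathfrak p_\Gamma=I(\Gamma)\cap\mathbb Q[x,y,z]$. This is a $\delta$-stable prime ideal. It is nonzero because $\Gamma$ is defined over $\overline{\mathbb Q}$. By density, $\bigcap_\Gamma\mathfrak p_\Gamma=0$.

The extensions of the $\mathfrak p_\Gamma$ to $k[x_1,\dots,x_n]$ are nonzero radical Poisson ideals. Their intersection is zero, because $k[x_1,\dots,x_n]$ is free over $\mathbb Q[x,y,z]$. By (F2), their minimal primes are nonzero Poisson primes with zero intersection. So $(0)$ is not locally closed. ∎

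## 4. Changing the base field

The following lemma reduces our positive results to the case $k=\mathbb C$.

**Lemma 4.1.** *Let $k_0\subseteq k$ be a finitely generated subfield and $A_0$ a finitely generated Poisson $k_0$-algebra. If $A_0\otimes_{k_0}\mathbb C$ satisfies the PDME for every embedding $k_0\to\mathbb C$, then so does $A=A_0\otimes_{k_0}k$.*

*Proof.* Call a nonzero Poisson algebra *simple* if it has no nonzero proper Poisson ideal. A Poisson prime $\mathfrak P$ is locally closed exactly when some $(A/\mathfrak P)_f$ is simple. We use a standard fact.

$(*)$ *Let $S$ be a simple Poisson algebra with centre $F$, and assume $S$ is a localisation of a finitely generated $F$-algebra. For any field extension $L/F$, the algebra $S\otimes_FL$ is a simple domain, and its fraction field has centre $L$.*

To prove $(*)$, take a nonzero element $\sum_{i=1}^r s_i\otimes\ell_i$ of minimal length in a nonzero Poisson ideal. With the $\ell_i$ fixed, the possible $s_1$ form a nonzero Poisson ideal of $S$, so we may take $s_1=1$. Bracketing with $S$ and using minimality gives $s_i\in F$ for all $i$. The element is then a unit, which proves simplicity. By (F2) the algebra is a domain. The ideal of denominators of a rational Casimir is Poisson. So every rational Casimir lies in $S\otimes_FL$, whose centre is $L$.

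Now let $\mathfrak P\subset A$ be rational. After enlarging $k_0$, we have $A/\mathfrak P=B\otimes_{k_0}k$, where $B$ is a Poisson quotient of $A_0$ and a domain. Let $F$ be the centre of $\operatorname{Frac}B$. The ring $F\otimes_{k_0}k$ embeds in the centre of $\operatorname{Frac}(A/\mathfrak P)$. Hence $F/k_0$ is algebraic, thus finite, and $F\otimes_{k_0}k$ is a field.

Choose $f\neq0$ with $F\subseteq B_f$, and embed $F$ in $\mathbb C$. By $(*)$ applied to $\operatorname{Frac}B$, the ring $B_f\otimes_F\mathbb C$ is a domain whose zero ideal is rational. By the hypothesis and (F1), this ideal is locally closed.

If the nonzero Poisson primes of $B_f$ had zero intersection, so would their extensions to $B_f\otimes_F\mathbb C$. These extensions are nonzero radical Poisson ideals, so this would contradict local closedness. After changing $f$, we may therefore assume that $B_f$ is simple. By $(*)$,
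$$(A/\mathfrak P)_f=B_f\otimes_F(F\otimes_{k_0}k)$$
is simple. ∎

## 5. Proof of Theorem C

A Poisson–Hopf algebra is a commutative Hopf algebra with a Poisson bracket for which the coproduct is a Poisson map. By Lemma 4.1 we may take $k=\mathbb C$. The algebra is then $\mathcal O(G)$ for a linear algebraic group $G$, possibly disconnected, and its bivector satisfies
$$\pi(gh)=L_{g*}\pi(h)+R_{h*}\pi(g).\tag{7}$$

We will map each component of $G$ to a Grassmannian on which the symplectic leaves become orbits of a group of linear transformations. We then show that points in the same fibre differ by a Poisson automorphism. The ingredients are the dressing vector fields [LW] and a version of Drinfeld's map to Lagrangian subalgebras [Dr, EL]. We prove what we need about both.

Fix a connected component $M$ of $G$. Let $\mathfrak r$ be the space of right-invariant vector fields, restricted to $M$. Let $\mathfrak h$ be the space of fields $X_\alpha=\pi^\sharp\alpha$ on $M$, with $\alpha$ a right-invariant 1-form. Our convention is $\beta(\pi^\sharp\alpha)=\pi(\alpha,\beta)$. The space $\mathfrak h$ generates the same $\mathcal O(M)$-module as the Hamiltonian vector fields.

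**Lemma 5.1.** *The finite-dimensional space $\mathfrak e=\mathfrak r+\mathfrak h$ is a Lie algebra of vector fields on $M$.*

*Proof.* Differentiating (7) shows that $\mathcal L_V\pi$ is right-invariant when $V$ is right-invariant, and left-invariant when $V$ is left-invariant. For $V\in\mathfrak r$ we get
$$[V,X_\alpha]=(\mathcal L_V\pi)^\sharp\alpha+\pi^\sharp(\mathcal L_V\alpha)\in\mathfrak r+\mathfrak h.$$

For a bivector $\Lambda$, put
$$[\alpha,\beta]_\Lambda=\mathcal L_{\Lambda^\sharp\alpha}\beta-\mathcal L_{\Lambda^\sharp\beta}\alpha-\mathrm d\big(\Lambda(\alpha,\beta)\big).$$
The Jacobi identity gives the standard formula $[X_\alpha,X_\beta]=\pi^\sharp[\alpha,\beta]_\pi$.

Let $\alpha,\beta$ be right-invariant and let $W$ be left-invariant. Then $\mathcal L_W\alpha=\mathcal L_W\beta=0$, so $\mathcal L_W[\alpha,\beta]_\pi=[\alpha,\beta]_{\mathcal L_W\pi}$. The bivector $\mathcal L_W\pi$ is a sum of terms $W_1\wedge W_2$ with $W_1,W_2$ left-invariant. Writing $\alpha_i=\alpha(W_i)$ and $\beta_i=\beta(W_i)$, we find
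$$[\alpha,\beta]_{W_1\wedge W_2}=(\beta_2\,\mathrm d\alpha_1-\beta_1\,\mathrm d\alpha_2)-(\alpha_2\,\mathrm d\beta_1-\alpha_1\,\mathrm d\beta_2)-\mathrm d(\alpha_1\beta_2-\alpha_2\beta_1)=0.$$
Thus $[\alpha,\beta]_\pi$ agrees on $M$ with a right-invariant form, and $[X_\alpha,X_\beta]\in\mathfrak h$. ∎

Evaluation $\mathfrak e\to T_mM$ is surjective for every $m\in M$. So
$$\phi(m)=\{X\in\mathfrak e:X(m)=0\}$$
defines a morphism from $M$ to a Grassmannian of $\mathfrak e$. If $\Phi_s$ is the local flow of $X\in\mathfrak e$, then $\Phi_s^*$ acts on $\mathfrak e$ as $\exp(s\operatorname{ad}X)$. Therefore
$$\phi(\Phi_s(m))=\exp(-s\operatorname{ad}X)\,\phi(m).\tag{8}$$

**Lemma 5.2.** *If $\phi(m)=\phi(m')$, then some algebraic Poisson automorphism of $M$ sends $m$ to $m'$.*

*Proof.* Write $m'=mh$, with $h$ in the identity component of $G$. Given a right-invariant form $\alpha$, choose $V\in\mathfrak r$ with $V(m)=X_\alpha(m)$. The field $X_\alpha-V$ vanishes at $m$, and hence at $m'$. So $X_\alpha(mh)=R_{h*}X_\alpha(m)$.

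This holds for every $\alpha$, so $\pi(mh)=R_{h*}\pi(m)$. By (7), $\pi(h)=0$. By (7) again, $R_h$ preserves $\pi$. ∎

Let $H\subseteq GL(\mathfrak e)$ be the Zariski closure of the group generated by the $\exp(\operatorname{ad}X)$ with $X\in\mathfrak h$. It is connected.

If $W\subseteq M$ is a Poisson subvariety, the local flows of $\mathfrak h$ preserve $W$. By (8), for $m\in W$ and $X\in\mathfrak h$ we have $\exp(-s\operatorname{ad}X)\phi(m)\in\overline{\phi(W)}$ for small $s$. By analyticity this holds for all $s$. Hence $\overline{\phi(W)}$ is $H$-stable.

Now let $Z\subseteq M$ be the variety of a rational Poisson prime, and put $Y=\overline{\phi(Z)}$. By (8), an $H$-invariant rational function on $Y$ pulls back to a Casimir on $Z$, so it is constant. By (F5), $Y$ contains a dense open $H$-orbit $O$.

*Claim: no irreducible Poisson subvariety $W\subsetneq Z$ meets $\phi^{-1}(O)$.*

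Suppose $W$ does. Then the $H$-stable closed set $\overline{\phi(W)}$ equals $Y$. So the constructible set $\phi(W)$ contains a dense open subset $Y'$ of $Y$. Choose a nonempty principal open set $Z_f\subseteq Z\cap\phi^{-1}(Y')$. By (F3) applied to $\mathcal O(Z)_f$, some point $m'\in Z_f$ lies on no proper Poisson subvariety of $Z$.

There is $m\in W$ with $\phi(m)=\phi(m')$. By Lemma 5.2, a Poisson automorphism carries $W$ to a Poisson subvariety $W'$ containing $m'$. By (F2), $Z\cap W'$ is a Poisson subvariety through $m'$, so $Z\subseteq W'$. This contradicts $\dim W'=\dim W<\dim Z$ and proves the claim.

All proper Poisson subvarieties of $Z$ therefore lie in the proper closed subset $Z\setminus\phi^{-1}(O)$. So the prime is locally closed, and Theorem C follows from (F1). ∎

## 6. Proof of Theorem B

### Negative cases

Theorem A gives the negative cases of part 1. For part 2, homogenise (1) with a new variable $h$:
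$$
\begin{aligned}
\tilde\delta h&=0, & \tilde\delta x&=x(5h-x-3y)+y(4h+z),\\
\tilde\delta y&=y(10h+4x-6y-z), & \tilde\delta z&=z(5h-5x+3y+z).
\end{aligned}
$$

For $n\ge5$ and $m\ge2$, take $h^{m-2}\partial_t\wedge\tilde\delta$ on $k[h,x,y,z,t]$ and adjoin $n-5$ central variables. This bracket is homogeneous of degree $m$. Setting $h=1$ and the extra variables to zero gives the four-variable algebra of Theorem A as a quotient. So the PDME fails.

For $n=4$ and $m\ge3$, take $h^{m-3}E\wedge\tilde\delta$ on $k[h,x,y,z]$, where $E$ is the Euler field. It is homogeneous of degree $m$. On $\{h\neq0\}$, in the coordinates $h,\,x/h,\,y/h,\,z/h$, it equals $(h^{m-1}\partial_h)\wedge\delta$. This is a wedge of commuting fields, so it is Poisson. The argument of Section 3 shows that $(0)$ is rational but not locally closed in the localisation at $h$. By (F1), the PDME fails.

### Positive cases

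By Lemma 4.1 we may take $k=\mathbb C$. The case $n\le3$ is (F4). If $m\le1$, the span $\mathfrak g$ of $1,x_1,\dots,x_n$ is a Lie algebra. Our algebra is then a quotient of the Poisson–Hopf algebra $S(\mathfrak g)$, so [LL] or Theorem C applies.

It remains to treat a homogeneous quadratic Poisson bivector $\pi$ on $\mathbb C^4$. Nonzero primes are covered by (F4). Suppose that $(0)$ is rational but not locally closed. Then $\pi\ne0$, and the proper irreducible Poisson subvarieties have Zariski dense union.

At a smooth point of a Poisson subvariety $S$ we have $\pi\in\bigwedge^2TS$. So $\pi$ vanishes on Poisson points and curves. By (F4) there are finitely many irreducible Poisson hypersurfaces. Let $N$ be their union together with $\{\pi=0\}$. The irreducible Poisson surfaces $S\not\subseteq N$ then have Zariski dense union.

Dilations preserve $\pi$, because it is quadratic. If such an $S$ were not a cone, then $\overline{\mathbb C^*S}$ would be an irreducible Poisson hypersurface containing $S$. So $S$ is a cone. Both the Euler field $E$ and $\pi$ are tangent to $S$, so $E\wedge\pi$ vanishes on $S$.

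By density, $E\wedge\pi=0$ everywhere. Exactness of the Koszul complex of $x_1,\dots,x_4$ gives $\pi=E\wedge V$ for a linear vector field $V$.

At a general point of each $S$, the fields $E$ and $V$ span the tangent plane. So $S$ is stable under the Zariski closure $H\subseteq GL_4(\mathbb C)$ of the group $\{\lambda\exp(sV):\lambda\in\mathbb C^*,\ s\in\mathbb C\}$. An $H$-invariant rational function is a Casimir, hence constant. By (F5), $H$ has a dense open orbit in $\mathbb C^4$. No $H$-stable surface meets this orbit, which contradicts the density of the surfaces $S$. ∎

## 7. Proof of Corollary D

Theorem 9.1 of [BLLM] and its proof give the following statement. Let $R$ be a complex affine domain with a derivation $\delta$. Assume that the constants of $\operatorname{Frac}R$ are $\mathbb C$ and that the nonzero $\delta$-stable primes have zero intersection. Then $(0)$ is primitive but not locally closed in $R[t;\delta]$.

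By Theorem 2.1, this applies to $\mathcal B=\mathbb C[x,y,z][t;\delta]$.

Now let $\tilde{\mathcal B}=\mathbb C[h,x,y,z][t;\tilde\delta]$, with all five generators in degree one. It is a graded Ore extension of a polynomial ring in four variables. By the standard properties of such extensions, it is noetherian, Koszul and Artin–Schelter regular of global dimension five. The element $h$ is central and $\tilde{\mathcal B}/(h-1)=\mathcal B$. Thus $(h-1)$ is a primitive ideal of $\tilde{\mathcal B}$ that is not locally closed. ∎
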